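# Short self-contained proofs of the optimal approximate fixed point theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barroso, Kalenda and Rebouças proved that a sequentially continuous map from a convex subset of a locally convex space into its closure has an approximate fixed point net if its range is totally bounded. They also proved that total boundedness cannot be dropped. We prove both theorems in their strongest stated forms, each in about a page, without quoting any fixed point, covering, extension or retraction theorem. The first follows from one parity count and one limit. The second follows from an explicit formula, which also gives a Lipschitz retraction of the ball onto the sphere in every infinite-dimensional normed space.

## 1. Introduction

Vector spaces are real; a complex space is regarded as a real one. An *approximate fixed point net* for $f$ is a net $(x_\alpha)$ with $x_\alpha-f(x_\alpha)\to0$.

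A set $C$ in a topological vector space is *almost convex* if, for all $y_1,\dots,y_n\in C$ and every neighbourhood $V$ of $0$, there are points $z_i\in y_i+V$ with $\operatorname{co}\{z_1,\dots,z_n\}\subset C$. For a convex set one can take $z_i=y_i$.

**Theorem 1.** *Let $C$ be a nonempty almost convex subset of a topological vector space $X$, and let $p$ be a continuous seminorm on $X$. Suppose that $f:C\to\overline C$ has $p$-totally bounded range, and that $p(f(x_m)-f(x))\to0$ for every sequence $x_m\to x$ in $C$. Then*
$$\inf_{x\in C}p(x-f(x))=0.$$

The main theorem of Barroso, Kalenda and Rebouças [3, Theorem 2.1], stated in the abstract, follows at once. For each continuous seminorm $p$ and each $\varepsilon>0$, choose $x_{p,\varepsilon}$ with $p(x_{p,\varepsilon}-f(x_{p,\varepsilon}))<\varepsilon$. Direct the pairs $(p,\varepsilon)$ by increasing $p$ and decreasing $\varepsilon$. Using only the seminorms of a weaker locally convex topology gives the two-topology version [3, Theorem 3.2].

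**Theorem 2.** *Let $C$ be a bounded convex subset of a locally convex space $X$, and let $p$ be a continuous seminorm for which $C$ is not totally bounded. Then there is a map $f:X\to C$ which is $p$-to-$q$ Lipschitz for every continuous seminorm $q$ and satisfies*
$$\inf_{x\in X}p(x-f(x))>0.$$

In particular, $f|_C$ is uniformly continuous and has no approximate fixed point net. This is the optimality result [3, Theorems 2.3 and 4.1].

### Previous proofs

For continuous maps in locally convex spaces, the positive result is due to Park [13]. The proof of Theorem 1 in [3] uses a variant of Fan's intersection lemma. That lemma rests on the Knaster–Kuratowski–Mazurkiewicz theorem, which is classically derived from Sperner's lemma.

The shortest route I know of is the classical one through a partition of unity and Brouwer's theorem. It is used in [2] for weak topologies and is mentioned in [3]. One takes an $\varepsilon$-net $z_1,\dots,z_n$ for $f(C)$ and applies Brouwer's theorem to
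$$x\mapsto \frac{\sum_i w_i(x)z_i}{\sum_i w_i(x)},\qquad w_i(x)=\max\{0,\varepsilon-p(f(x)-z_i)\}.$$
This reduction takes only a few lines, and I do not claim to shorten it. However, Brouwer's theorem is a special case of Theorem 1 and contains its whole difficulty. I therefore compare complete proofs, including the proof of whichever form of Brouwer's theorem they use.

For normed spaces, Theorem 2 is due to Lin and Sternfeld [11], following Benyamini and Sternfeld [5] for the unit ball. The proof in [3] embeds an infinite fan of triangles $\Delta\subset\ell_1$ into $C$ by a bi-Lipschitz map. It then imports two constructions from [11]: a Lipschitz retraction onto the copy of $\Delta$, and a Lipschitz self-map of $\Delta$ without approximate fixed points. My comparison is with this argument. I have not made a detailed comparison with the textbook treatment of the normed case in [4].

### What is new

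The theorems are known. The contribution is the two proofs.

* **Theorem 1 is proved directly from a single labelling of $\mathbb N^n$.** There is no induction on dimension, sequence of subdivisions, partition of unity, or intermediate fixed point or intersection theorem. The continuity of $f$ is used once, along a sequence. The counting devices are classical: Kuhn's strings and artificial boundary labels [9, 10], the doors-and-rooms form of Sperner's argument [6], and Eaves's use of one infinite complex [7]. The simplification is to label the whole orthant by the points of an $\varepsilon$-net, so that the count gives the theorem immediately.

* **Theorem 2 is proved by the explicit formula (5).** It replaces the embedding and both imported constructions. Shifting along a ray goes back to Klee [8], the sequence in Step 1 is the one used in [3, 11], and tubes around rays appear, for example, in [1]. The ingredients I believe to be new are the counting function (2), which removes the need for coordinates on the tube or a retraction onto the ray, and the resulting formula (5) with its short displacement argument.

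## 2. Proof of Theorem 1

Let $\mathbb N=\{0,1,2,\dots\}$ and order $\mathbb N^n$ coordinatewise, writing $v<w$ if $v\le w$ and $v\neq w$. Let $e_1,\dots,e_n$ be the unit vectors, and put $\mathbf 1=\sum_i e_i$ and $|v|=\sum_i v_i$.

A *string* is a set of points $w^1<\dots<w^k$ in $\mathbb N^n$ with $w^k\le w^1+\mathbf 1$. Its *steps* $w^{j+1}-w^j$ are therefore nonzero $0$–$1$ vectors with disjoint supports. Given a labelling $\ell:\mathbb N^n\to\{1,\dots,n\}$, a *door* is a string of $n$ points carrying all $n$ labels.

**Lemma.** *If $\ell(v)=\min\{i:v_i=0\}$ whenever $v$ has a zero coordinate, then there are infinitely many doors.*

*Proof.* Call a string of $n+1$ points a *room*. Its steps are $e_1,\dots,e_n$ in some order. A room contains either zero or two doors: if it carries all labels, exactly one label occurs twice, and either occurrence may be deleted.

A door $w^1<\dots<w^n$ has $n-1$ steps, so there are two cases.

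* The steps are $e_i+e_j$ and the other $n-2$ unit vectors. The rooms containing the door arise by splitting the double step, in either order.
* The steps are all the unit vectors except one, $e_i$. The rooms containing the door arise by adding the point $w^n+e_i$ or, provided $w^1_i>0$, the point $w^1-e_i$.

Thus a door lies in exactly one room if it is contained in a coordinate hyperplane $\{v_i=0\}$, and in exactly two rooms otherwise.

Exactly one door is contained in a coordinate hyperplane. Indeed, on such a door the label is the position of the first zero, which cannot decrease along a string. So $\ell(w^k)=k$ for every $k$. Then $w^1_k\le w^k_k=0$ for every $k$, so $w^1=0$. The steps are unit vectors, so $|w^k|=k-1$. Since the first $k-1$ coordinates of $w^k$ are positive,
$$w^k=e_1+\dots+e_{k-1}\qquad(k=1,\dots,n).$$
Conversely, these points do form a door in $\{v_n=0\}$.

If there were finitely many doors, the number of pairs (door, room containing it) would be odd when counted by doors and even when counted by rooms. ∎

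*Proof of Theorem 1.* Fix $\varepsilon>0$ and take a finite $\varepsilon/3$-net in $f(C)$ with respect to $p$. Move its points by less than $\varepsilon/3$ into $C$. By almost convexity, move them again by less than $\varepsilon/3$ so that their convex hull lies in $C$. The resulting points $z_1,\dots,z_n$ form an $\varepsilon$-net for $f(C)$. For $v\in\mathbb N^n\setminus\{0\}$ put
$$z(v)=\frac1{|v|}\sum_i v_iz_i\in C.$$

Label the points that have a zero coordinate as in the Lemma. Give every other point $v$ a label $i$ such that
$$p\big(f(z(v))-z_i\big)\le\varepsilon. \tag{$*$}$$

By the Lemma there are doors $D_m$ whose least points $a^m$ satisfy $0<|a^m|\to\infty$. After passing to a subsequence, $a^m/|a^m|$ converges to a probability vector $\lambda$. Let $x=\sum_i\lambda_iz_i\in C$.

Fix $i$ with $\lambda_i>0$, and let $v^m$ be the point of $D_m$ labelled $i$. Since $v^m-a^m\in\{0,1\}^n$, we have $v^m/|v^m|\to\lambda$, and hence $z(v^m)\to x$. For large $m$ we have $v^m_i>0$, so the label of $v^m$ was assigned by $(*)$. Letting $m\to\infty$ gives $p(f(x)-z_i)\le\varepsilon$. Therefore
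$$p(f(x)-x)\le\sum_i\lambda_i\,p(f(x)-z_i)\le\varepsilon. \qquad ∎$$

## 3. Proof of Theorem 2

We draw an infinite polygonal ray in $C$, starting at $0$. The map $f$ pushes points of the ray forward. As $x$ moves away from the ray, $f(x)$ first slides backward along the ray until it is behind $x$, and then moves straight to $0$.

### Step 1. The ray

Translate $C$ and rescale $p$ so that $0\in C$ and $p\le1$ on $C$.

There is $\delta\in(0,1]$ such that, for every finite-dimensional subspace $E$, some $x\in C$ has $\operatorname{dist}_p(x,E)\ge\delta$. Otherwise, for every $\delta\in(0,1]$, the set $C$ would lie within $\delta$ of a set $\{e\in E:p(e)\le2\}$ with $E$ finite-dimensional. Such sets are $p$-totally bounded, so $C$ would be too.

Starting from $x_0=0$, choose $x_n\in C$ recursively so that
$$\operatorname{dist}_p(x_{n+1},E_n)\ge\delta,\qquad E_n=\operatorname{span}\{x_0,\dots,x_n\}\quad(n\in\mathbb N).$$
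Define $\gamma:\mathbb R\to C$ by $\gamma(t)=0$ for $t\le0$ and
$$\gamma(m+s)=(1-s)x_m+sx_{m+1}\qquad(m\in\mathbb N,\ 0\le s<1).$$

Let $m\ge n+1$ and $d=\operatorname{dist}_p(\gamma(m+s),E_n)$. Since $E_m$ contains $x_m$ and $E_n$, we have $d\ge s\delta$. Since $p(\gamma(m+s)-x_m)\le2s$, we also have $d\ge\delta-2s$. Using the first bound if $s\ge\delta/3$, and the second otherwise, gives $d\ge\delta^2/3$.

For the rest of the proof, measure distances in the seminorm $\|x\|=33\,\delta^{-2}p(x)$. Then, for $n\in\mathbb N$,
$$\gamma(t)\in E_n\ \text{ if } t\le n,\qquad \operatorname{dist}(\gamma(t),E_n)\ge11\ \text{ if } t\ge n+1. \tag{1}$$

### Step 2. The map

Let $\Gamma=\gamma(\mathbb R)$ and $h(x)=\operatorname{dist}(x,\Gamma)$. The tube $U=\{x\in X:h(x)<5\}$ is the union of the balls
$$B_t=\{x:\|x-\gamma(t)\|<5\},\qquad t\ge0.$$
Put $\chi(a)=\min\{1,\max\{0,a\}\}$. For $x\in U$, we count the subspaces $E_n$ that are far from $x$:
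$$\tau(x)=\sum_{n=0}^\infty\chi\big(\operatorname{dist}(x,E_n)-5\big). \tag{2}$$

For $x\in B_t$, (1) shows that the terms with $n\le t-1$ equal $1$ and the terms with $n\ge t$ vanish. Hence $\tau(x)=\lfloor t\rfloor+\chi(\operatorname{dist}(x,E_{\lfloor t\rfloor})-5)$, and so
$$\text{on } B_t,\quad \tau \text{ is $1$-Lipschitz and } \tau>t-1. \tag{3}$$
Since the subspaces $E_n$ increase, we also have, for $x\in U$,
$$\operatorname{dist}(x,E_n)\le5\ \Longrightarrow\ \tau(x)\le n. \tag{4}$$

For $x\in U$ define
$$\boxed{\,f(x)=\chi\big(4-h(x)\big)\,\gamma\big(\sigma(x)\big),\qquad \sigma(x)=\tau(x)+2-h(x),\,} \tag{5}$$
and let $f=0$ outside $U$. Since $C$ is convex and contains $0$, the map $f$ takes values in $C$. It vanishes wherever $h\ge4$.

### Step 3. The map is Lipschitz

Let $q$ be a continuous seminorm and put $M=\sup_Cq<\infty$. Then $q(\gamma(s)-\gamma(t))\le2M|s-t|$ for all $s,t$. We claim that
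$$q(f(x)-f(y))\le5M\|x-y\|\qquad(x,y\in X). \tag{6}$$

This is clear if $\|x-y\|\ge1$, or if $h(x)$ and $h(y)$ are both at least $4$. In the remaining case, $x$ and $y$ lie in a common ball $B_t$. The functions $h$ and $\chi$ are $1$-Lipschitz, and $\sigma$ is $2$-Lipschitz on $B_t$ by (3). Therefore
$$q(f(x)-f(y))\le M|h(x)-h(y)|+2M|\sigma(x)-\sigma(y)|\le5M\|x-y\|.$$

### Step 4. Every point moves by at least 1

Suppose that $\|x-f(x)\|<1$.

We first show that $f(x)\in\Gamma$. This is clear if $f(x)=0$. Otherwise $x\in U$ and $\sigma(x)>0$, and $f(x)\in E_n$ for $n=\lceil\sigma(x)\rceil$. By (4),
$$\tau(x)\le n<\sigma(x)+1=\tau(x)+3-h(x).$$
So $h(x)<3$, and $f(x)=\gamma(\sigma(x))\in\Gamma$.

It follows that $h(x)\le\|x-f(x)\|<1$. Hence $f(x)=\gamma(t)$, where $t=\sigma(x)>\tau(x)+1>0$. But then $x\in B_t$, and (3) gives $\tau(x)>t-1$, a contradiction.

Thus $p(x-f(x))\ge\delta^2/33$ for every $x\in X$. Together with (6), this proves Theorem 2. ∎

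## 4. A by-product

Formula (5) also gives the Benyamini–Sternfeld theorem [5] with an explicit universal constant. I have not optimised the constant. Much smaller ones are known for particular classical spaces; see [12].

**Corollary.** *In every infinite-dimensional normed space there is a $12284$-Lipschitz retraction of the closed unit ball onto the unit sphere.*

*Proof.* Let $p$ be the norm and $C$ the closed unit ball. Every finite-dimensional subspace is at distance $1$ from some unit vector, so we may take $\delta=1$ in Section 3. With respect to $p$, the map $f$ is then $165$-Lipschitz and moves every point by at least $1/33$. It vanishes when $p(x)\ge r:=37/33$, since $h(x)\ge4$ there.

Put $g(x)=rx-f(rx)$. Then $g$ is $166r$-Lipschitz, $p(g(x))\ge1/33$ everywhere, and $g(x)=rx$ on the unit sphere. The map $u\mapsto u/p(u)$ is $66$-Lipschitz on $\{p\ge1/33\}$. So $x\mapsto g(x)/p(g(x))$ retracts the ball onto the sphere, with Lipschitz constant at most $66\cdot166r=12284$. ∎
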